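\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Entire scalar curvature equation and flow]{A short construction of entire hypersurfaces of constant scalar curvature and of the entire scalar curvature flow in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Bayard: the existence of entire spacelike hypersurfaces of constant negative scalar curvature in Minkowski space with prescribed lightlike directions, and the existence and convergence of the entire scalar curvature flow. Both are obtained under weaker hypotheses. The barriers are explicit, and all the estimates up to second order are proved directly by the maximum principle.
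\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$, and let $\R^{n,1}$ be $\R^n\times\R$ with the Lorentzian product $\langle X,X\rangle=x_1^2+\cdots+x_n^2-x_{n+1}^2$. A function $u$ on a domain of $\R^n$ is \emph{spacelike} if $|Du|<1$. Its graph then has metric $\delta_{ij}-u_iu_j$, future unit normal $N=\nu(Du,1)$ and second fundamental form $\nu u_{ij}$, where
$$\nu=(1-|Du|^2)^{-1/2}.$$
In terms of the principal curvatures $\lambda_1\geq\cdots\geq\lambda_n$ we set
$$H_1[u]=\sum_i\lambda_i,\qquad H_2[u]=\sum_{i<j}\lambda_i\lambda_j,$$
so that the scalar curvature is $-2H_2[u]$. A spacelike function is \emph{admissible} if $H_1$ and $H_2$ are positive. It then satisfies Maclaurin's inequality
\begin{equation}\label{maclaurin}
H_1[u]\geq\sqrt{\tfrac{2n}{n-1}}\,H_2[u]^{1/2}.
\end{equation}
\emph{Strictly convex} will mean $D^2u>0$. For a closed set $F\subset S^{n-1}$ we write $V_F(x)=\max_{\xi\in F}\xi\cdot x$. The first result concerns the elliptic problem.

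\begin{theorem}\label{thm elliptic}
Let $F\subset S^{n-1}$ be a closed set with at least three points. There is a smooth admissible function $u:\R^n\to\R$ such that $H_2[u]=1$ and
\begin{equation}\label{trapped}
V_F(x)<u(x)\leq V_F(y)+\sqrt{n^2+|x-y|^2}\qquad\text{for all }x,y\in\R^n.
\end{equation}
\end{theorem}

\begin{remark}
The choice $y=x$ gives $\sup|u-V_F|\leq n$, so that $F$ is the set of lightlike directions of $u$ at infinity. The choice $y=0$ gives $u(r\xi)-r\to0$ as $r\to+\infty$, for all $\xi\in F$. Thus Theorem \ref{thm elliptic} contains \cite[Theorem 1.2]{B3}, where $F$ is a union of arcs of circles. Our proof also allows $V_F$ to be replaced by $\max_\xi(\xi\cdot x-\varphi(\xi))$, where $\varphi:S^{n-1}\to\R\cup\{+\infty\}$ is lower semicontinuous and finite at three points or more. These are the asymptotic data of Bayard and Seppi \cite{BS}.
\end{remark}

The second result concerns the motion of the graph with normal velocity $H_2^{1/2}-1$.

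\begin{theorem}\label{thm flow}
Let $u_0:\R^n\to\R$ be smooth, spacelike and strictly convex, with $1\leq H_2[u_0]\leq k$ for some constant $k$. The problem
\begin{equation}\label{flow}
\frac{\dot u}{\sqrt{1-|Du|^2}}=H_2[u]^{1/2}-1\ \text{ in }\R^n\times(0,+\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
has an admissible solution $u\in C^\infty(\R^n\times(0,+\infty))\cap C^{1,1;0,1}(\R^n\times[0,+\infty))$. It is nondecreasing in $t$ and converges locally smoothly, as $t\to+\infty$, to an admissible entire solution of $H_2=1$. If $\ol u\geq u_0$ is a spacelike $C^2$ function with $H_1[\ol u]<\sqrt{2n/(n-1)}$, then $u_0\leq u\leq\ol u$ for all time.
\end{theorem}

\begin{remark}
As in \cite{B3}, the notation $C^{1,1;0,1}$ refers to local bounds on $D^2u$ and $\dot u$. In \cite[Theorem 1.4]{B3} it is assumed in addition that $\ul u<u_0<\ol u$, for two barriers attached to a set $F$, the upper one having constant mean curvature $h<\sqrt{2n/(n-1)}$. The solution is shown there to stay between the barriers. That theorem is therefore a special case of Theorem \ref{thm flow}, in which nothing is assumed about the asymptotic directions of $u_0$.
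\end{remark}

We recall the earlier proofs. In \cite{B3} the upper barrier is an entire hypersurface of constant mean curvature \cite{T}, strictly convex by the splitting theorem \cite{CT}. The lower barrier is built from the semitrough \cite{HN}. The approximate solutions come from the Dirichlet problem with general boundary values \cite{B1,U} and from a parabolic version of it, which needs the boundary techniques of \cite{IL,Tr}. The local estimates are taken from \cite{B2,U} or extended to the flow. Bayard and Seppi \cite{BS} treat the elliptic problem in every regular domain other than a wedge by the same scheme, with barriers supplied by \cite{BSS1,BSS2}. They also prove uniqueness and foliation results, which we do not discuss. For other entire flows in Minkowski space see \cite{BSch,WX}.

None of these results is used below. From the theory of nonlinear equations we need only the Evans--Krylov and Schauder estimates and local solvability. There are four simplifications.
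\begin{enumerate}
\item The upper barriers are hyperboloids, and the lower barrier is given by a formula.
\item We exhaust by sublevel sets of convex functions, so the Dirichlet data are constant. The boundary $C^2$ estimate then needs a single barrier.
\item The $C^1$ estimate pairs the Lorentzian distance from a point with the support function about the same point. At a maximum, the gradient of the distance is a principal direction whose curvature is known exactly.
\item The $C^2$ estimate is made on $H_1$, and the third order terms are handled by one Cauchy--Schwarz inequality.
\end{enumerate}
The last two estimates serve at once for the equation and the flow, and for the local and the global bounds.

Several ideas are borrowed. We keep from \cite{B3} the exhaustion scheme, the reduction of the dimension, the convex cut-off function (see also \cite{B2,U}), the modification of the equation near the boundary (see also \cite{BSch}) and the convergence argument (see also \cite{Ge}). The supremum over triples of lightlike directions comes from \cite{BS}. The use of the Lorentzian distance in gradient estimates goes back to Cheng and Yau \cite{CY}; see \cite{SZ} for a recent use with $\sigma_k$ equations. A negative principal curvature at the maximum point is already exploited in \cite{B2,B3}. Treating the third order terms direction by direction, according to the size of $\lambda_i/H_1$, is in the line of Chou--Wang \cite{CW} and Shankar--Yuan \cite{SY}. It is closest to the Euclidean inequality of Qiu and Yan \cite[Section 4.1]{QY}. Infinitesimal rotations are used at the boundary as in \cite{CNS}.

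The barriers are constructed in Section \ref{sec barriers}. In Section \ref{sec reduction} we deduce both theorems from a result on the Dirichlet problem and from local estimates. Section \ref{sec evolution} collects the evolution equations. The local estimates are proved in Sections \ref{sec C1} and \ref{sec C2}, and the Dirichlet problems are solved in Section \ref{sec Dirichlet}.

\section{The construction of the barriers}\label{sec barriers}

\subsection{The upper barriers}
If $u,v$ are spacelike and $u-v$ has a local maximum at $x$, the two graphs have the same metric at $x$ and their second fundamental forms are ordered. Hence, at $x$,
\begin{equation}\label{touch}
H_1[u]\leq H_1[v],\qquad\text{and}\qquad H_2[u]\leq H_2[v]\ \text{ if $u$ is admissible}.
\end{equation}
The hyperboloid $a+\sqrt{r^2+|x-y|^2}$ of radius $r$ has all its principal curvatures equal to $1/r$. In particular
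$$U_{y,a}(x):=a+\sqrt{n^2+|x-y|^2}$$
has $H_1=1$. From \eqref{maclaurin} and \eqref{touch} we get the following.

\begin{lemma}\label{lem upper}
Let $u$ be admissible with $H_2[u]\geq1$ on a bounded domain $\Omega$. If $u\leq U_{y,a}$ on $\partial\Omega$, then $u\leq U_{y,a}$ in $\Omega$.
\end{lemma}

\subsection{The lower barrier}
An affine function $\ell(x)=\xi\cdot x-c$ is \emph{lightlike} if its slope $\xi$ has norm one. Isometries of $\R^{n,1}$ are always assumed to preserve the time orientation.

\begin{lemma}\label{lem triple}
Let $\ell_1,\ell_2,\ell_3$ be lightlike affine functions with distinct slopes. There is a convex $1$-Lipschitz function $v>\ell_1$ on $\R^n$ such that:
\begin{enumerate}
\item[(i)] $v(x)\leq\max_i\ell_i(y)+\sqrt{1+|x-y|^2}$ for all $x,y$;
\item[(ii)] if $u$ is spacelike and $C^2$, then $H_2[u]>1$ at every local minimum of $u-v$.
\end{enumerate}
\end{lemma}

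\begin{proof}
Write $z=x_{n+1}$ and $\mathcal D=\{z\geq\max_i\ell_i\}$. A nonempty closed convex subset $\mathcal K$ of $\{z>\ell_1\}$ which is stable under future causal translations is the epigraph of a convex $1$-Lipschitz function $v>\ell_1$. Properties (i) and (ii) follow from:
\begin{enumerate}
\item[(i$'$)] if $q\in\mathcal D$, $X\in\partial\mathcal K$ and $Y=X-q$ is future timelike, then $-\langle Y,Y\rangle\leq1$;
\item[(ii$'$)] a spacelike hypersurface contained in $\mathcal K$ has $H_2>1$ where it meets $\partial\mathcal K$.
\end{enumerate}
All these conditions are invariant under isometries. The graphs of the $\ell_i$ have a common point, and the Lorentz group is transitive on ordered triples of distinct lightlike directions. So we may assume $\ell_1=x_1$, $\ell_2=x_2$, $\ell_3=-x_2$. It is enough to obtain (ii$'$) with $1/16$ in place of $1$, and then to dilate $\mathcal K$ by the factor $1/4$.

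For $z\geq|x_2|$ put $\rho=\sqrt{(z+1)^2-x_2^2}$ and $\omega=e^{-\rho^4}$, and define
$$\mathcal K=\{z\geq|x_2|,\ z-x_1\geq\omega\}.$$
We have $\rho^2\geq2z+1\geq1$ and, with primes denoting derivatives in $\rho$,
$$0<-\omega'=4\rho^3e^{-\rho^4}<2,\qquad \omega''/|\omega'|=4\rho^3-3/\rho\geq\rho^3.$$
The Hessian $D^2\omega$ in the variables $(x_2,z)$ is positive definite, with determinant $\omega''|\omega'|/\rho$. Indeed it equals $\operatorname{diag}(|\omega'|/\rho,\omega'')$ when $x_2=0$, and $\omega$ is invariant under the boosts centered at $(0,-1)$. So $\mathcal K$ is convex. It is stable under future causal translations, because these do not decrease $z-|x_2|$, $z-x_1$ or $\rho$.

In (i$'$) we have $Y_{n+1}>|Y_2|$. Hence $z>|x_2|$ at $X$, and $X$ lies on the face
$$S=\{z>|x_2|,\ x_1=z-\omega\}.$$
Since $q_{n+1}\geq\max(q_1,0)$,
$$-\langle Y,Y\rangle\leq(Y_{n+1}-Y_1)(Y_{n+1}+Y_1)\leq\omega\cdot2z\leq\rho^2e^{-\rho^4}\leq1.$$

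In (ii$'$) the contact point is also on $S$, because a spacelike hypersurface cannot be tangent to $\{z=\pm x_2\}$. The vector $(1,\omega_{x_2},0,\dots,0,1-\omega_z)$ is normal to $S$. Its Lorentzian square is $-W^2$, where
$$W^2=(1-\omega_z)^2-1-\omega_{x_2}^2=|\omega'|\Big(\frac{2(z+1)}{\rho}+|\omega'|\Big)\in\big(0,\,4\rho|\omega'|\big).$$
So $S$ is the product of $\R^{n-2}$ with a spacelike surface. In the coordinates $(x_2,z)$, this surface has second fundamental form $D^2\omega/W$ and a metric of determinant $W^2$. Therefore $S$ is admissible and
$$H_2[S]=\frac{\det D^2\omega}{W^4}>\frac{\omega''}{16\rho^3|\omega'|}\geq\frac1{16}.$$
We conclude by \eqref{touch}.
\end{proof}

From now on $\mathcal L$ is a family of lightlike affine functions, with at least three different slopes, such that the maximum
$$V(x)=\max_{\ell\in\mathcal L}\ell(x)$$
is attained for every $x$. The function $V_F$ of Theorem \ref{thm elliptic} is of this form.

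\begin{proposition}\label{prop lower}
There is a convex $1$-Lipschitz function $\ul u$ with
$$V<\ul u\leq U_{y,V(y)}\qquad\text{for all }y\in\R^n$$
which has the following property. If $u$ is spacelike with $H_2[u]=1$ on a bounded domain $\Omega$, and $u\geq\ul u$ on $\partial\Omega$, then $u\geq\ul u$ in $\Omega$.
\end{proposition}

\begin{proof}
Let $\ul u$ be the supremum of the functions $v$ of Lemma \ref{lem triple}, over all ordered triples in $\mathcal L$ with distinct slopes. The upper bound is (i). The lower bound holds because every $\ell\in\mathcal L$ is the first element of a triple. By (ii), none of the functions $u-v$ has an interior minimum.
\end{proof}

\section{Existence and convergence reduced to the Dirichlet problem and the local estimates}\label{sec reduction}

We write $G=H_2^{1/2}$ and consider admissible solutions of
\begin{equation}\label{eq}
\nu\dot u=G[u]-f(x),
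\end{equation}
where $f$ is smooth and positive. The solutions of $G[u]=f$ are regarded as \emph{stationary} solutions of \eqref{eq}.

We use the following classical facts; see \cite[Chapter 17]{GT}, \cite{K} and \cite[Chapter XIV]{L}. On admissible functions, $G$ is elliptic and concave in $D^2u$. A bound
\begin{equation}\label{bound}
|u|+\nu+|D^2u|+1/G\leq C
\end{equation}
keeps $(Du,D^2u)$ in a compact subset of the set of admissible pairs. The Evans--Krylov and Schauder estimates then bound all the derivatives of $u$ in the interior, for positive times if $u$ is not stationary. They do so up to the boundary if the domain and the Dirichlet data are smooth and, in the parabolic case, compatible to all orders. For such data, with admissible initial value, the parabolic problem has a smooth solution for a short time.

The next two statements are proved in Sections \ref{sec Dirichlet} and \ref{sec C2} respectively.

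\begin{theorem}\label{thm Dirichlet}
Let $w:\R^n\to\R$ be smooth, spacelike and strictly convex, and let $\Omega=\{w<m\}$ be nonempty and bounded.
\begin{enumerate}
\item[(a)] There is an admissible $u\in C^\infty(\ol\Omega)$ with $H_2[u]=1$ in $\Omega$ and $u=m$ on $\partial\Omega$.
\item[(b)] Let $f\in C^\infty(\ol\Omega)$ satisfy $0<f\leq G[w]$, with $f=G[w]$ near $\partial\Omega$. Then \eqref{eq} has an admissible solution $u\in C^\infty(\ol\Omega\times[0,+\infty))$ which equals $w$ on the parabolic boundary, and $0\leq\dot u\leq\max(G[w]-f)$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop local}
Let $u_j$ be smooth admissible solutions of \eqref{eq} on $\ol\Omega_j\times[0,+\infty)$, with $f=f_j$ and $\Omega_j$ bounded. Suppose that they are all stationary, or that they all have as initial value the same smooth spacelike entire function. Let $\ul u$ be a continuous function on $\R^n$ which tends to $+\infty$ at infinity. Assume that:
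\begin{enumerate}
\item[(i)] every ball is contained in $\Omega_j\cap\{f_j=1\}$ for $j$ large;
\item[(ii)] $u_j\geq\ul u$ and $0\leq\dot u_j\leq C_0$, with $C_0$ independent of $j$;
\item[(iii)] for every $y\in\R^n$ there is $a<\ul u(y)$ such that $u_j\leq U_{y,a}$ for $j$ large.
\end{enumerate}
Then, for every ball $B$, the $u_j$ with $j$ large satisfy \eqref{bound} on $B\times[0,+\infty)$ with a constant independent of $j$.
\end{proposition}

\subsection{The entire solution of the elliptic problem}
We prove Theorem \ref{thm elliptic} with $V$ in place of $V_F$.

Suppose first that $V\to+\infty$ at infinity, and let $\ul u$ be given by Proposition \ref{prop lower}. With an even nonnegative mollifier $\varrho_\eps$, set
$$w=(1-\eps)\,\ul u*\varrho_\eps+\eps\,U_{0,V(0)}.$$
This function is smooth, spacelike and strictly convex. It satisfies $w\geq\ul u$ by Jensen's inequality, and it tends to $\ul u$ locally uniformly as $\eps\to0$. Choose $w_j$ of this form with $w_j\leq\ul u+1/j$ on the compact set $\{\ul u\leq j\}$. The domains $\Omega_j=\{w_j<j\}$ are bounded and contain any given ball for $j$ large. Let $u_j$ be the solution given by Theorem \ref{thm Dirichlet}(a) on $\Omega_j$. On $\partial\Omega_j$ we have $\ul u\leq u_j\leq\ul u+1/j$. So Lemma \ref{lem upper} and Proposition \ref{prop lower} give
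$$\ul u\leq u_j\leq U_{y,V(y)+1/j}\quad\text{in }\Omega_j,\quad\text{for all }y\in\R^n.$$
Since $V(y)<\ul u(y)$, Proposition \ref{prop local} applies. A subsequence converges locally smoothly to an admissible solution of $H_2[u]=1$ which satisfies \eqref{trapped}.

We reduce the general case to this one. The inequalities \eqref{trapped} say that the graph lies in $\{x_{n+1}>V\}$, and that none of its points is in the future of a point of $\{x_{n+1}\geq V\}$ at Lorentzian distance greater than $n$. The hypothesis on $\mathcal L$ says that every boundary point of $\{x_{n+1}\geq V\}$ lies on one of the given lightlike hyperplanes. Moreover, isometries take entire spacelike graphs to entire spacelike graphs. We are therefore free to apply an isometry.

Let $(\xi_0,1),\dots,(\xi_d,1)$ be a basis of the span of the vectors $(D\ell,1)$, $\ell\in\mathcal L$, chosen among these vectors. Then $d\geq2$, and the sum of the basis vectors is timelike. After a Lorentz transformation, the span is $\R^d\times\{0\}\times\R$ and this sum is vertical. Now $V$ depends only on $(x_1,\dots,x_d)$, and $0$ is interior to the simplex of $\R^d$ with vertices the new slopes $\xi_0,\dots,\xi_d$. Hence $V\to+\infty$ at infinity in $\R^d$. We solve the problem in $\R^d$ and extend the solution to be constant in the other variables. \qed

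\subsection{The entire flow and its convergence}
We prove Theorem \ref{thm flow}. The flow will be trapped between the graph of $u_0$ and a hyperboloid. In every Lorentz frame, the part of this region lying over a compact set is compact. Hence local bounds and local convergence do not depend on the frame, and we may assume that $u_0$ has a critical point. Then $u_0\to+\infty$ at infinity.

For $j$ large let $\Omega_j=\{u_0<j\}$. Choose a smooth function $0\leq\chi_j\leq1$ which is $0$ on $\Omega_{j-1}$ and $1$ near $\partial\Omega_j$. Theorem \ref{thm Dirichlet}(b), with $w=u_0$ and $f_j=1+\chi_j(G[u_0]-1)$, gives solutions $u_j$ such that
$$0\leq\dot u_j\leq\sqrt k-1,\qquad u_j\geq u_0,\qquad G[u_j]\geq f_j\geq1.$$
Given $y$, let $a=\max_{|x-y|=1}u_0(x)-1$. Since $|Du_0|<1$, we have $a<u_0(y)$, and $u_0(x)\leq a+|x-y|$ for $|x-y|\geq1$. Lemma \ref{lem upper}, applied at each time, gives $u_j\leq U_{y,a}$ for $j$ large. In the same way, \eqref{maclaurin} and \eqref{touch} give $u_j\leq\ol u$ for any $\ol u$ as in the statement.

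By Proposition \ref{prop local} with $\ul u=u_0$, a subsequence converges to a solution $u$ of \eqref{flow} with the stated regularity. For every ball $B$, this solution satisfies \eqref{bound} on $B\times[0,+\infty)$, and all its derivatives are bounded on $B\times[1,+\infty)$. As $u$ is nondecreasing in $t$, it converges locally smoothly to an admissible function $u_\infty$. For each $x$ we have $\int_0^\infty\dot u(x,t)\,dt<+\infty$. So $\dot u(x,t)\to0$ along a sequence of times tending to infinity, and $G[u_\infty](x)=1$. \qed

\section{Notation and evolution equations}\label{sec evolution}

\subsection{Notation}
Let $u$ be a smooth admissible solution of \eqref{eq} on $\ol\Omega\times[0,T]$, with $\Omega$ bounded. Let $\Gamma$ be the parabolic boundary. If $u$ is stationary we ignore the variable $t$ and take $\Gamma=\partial\Omega$. A supremum over the empty set is $0$.

We write $X=(x,u)$, $H=H_1[u]$, and $A=(h_{ij})$ for the second fundamental form. Tensors are expressed in an orthonormal frame $(e_i)$ of the graph, and a semicolon denotes covariant derivatives. Thus $X_{;ij}=h_{ij}N$ and $N_{;i}=h_{ij}e_j$, and $h_{ij;k}$ is totally symmetric. For a function $\psi$ of $x$ alone, $|D\psi|\leq|\nabla\psi|\leq\nu|D\psi|$. The horizontal part of each $e_i$ has Euclidean norm at least $1$. Everything below rests on the identity
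\begin{equation}\label{HAG}
H^2=|A|^2+2G^2.
\end{equation}
In particular $|\lambda_i|<H$. We set
$$G^{ij}=\frac{\partial G}{\partial h_{ij}}=\frac{H\delta_{ij}-h_{ij}}{2G},\qquad Q=G^{ij}h_{ik}h_{kj},\qquad\tau=\frac HG>1.$$
Then $G^{ij}h_{ij}=G$ and $\sum_iG^{ii}=(n-1)\tau/2$. In a principal frame, $H-\lambda_i\geq(H^2-\lambda_i^2)/2H$, so that
\begin{equation}\label{Gii}
\frac1{2\tau}\leq\frac{2G^2+\sum_{j\neq i}\lambda_j^2}{4GH}\leq G^{ii}\leq\tau.
\end{equation}
Let $\frac d{dt}$ be the time derivative along the normal trajectories, and define
$$L\psi=G^{ij}\psi_{;ij}-\tfrac d{dt}\psi.$$
At a maximum of $\psi$ which is not on $\Gamma$, we have $\nabla\psi=0$ and $L\psi\leq0$.

\subsection{Evolution equations}
\begin{lemma}
For a smooth function $\psi$ on $\R^{n,1}$,
\begin{equation}\label{Lpsi}
L\psi=G^{ij}D^2\psi(e_i,e_j)+f\,d\psi(N).
\end{equation}
Moreover, with $P=|\nabla A|^2+2|\nabla G|^2-|\nabla H|^2$,
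\begin{align}
LX&=fN,\qquad LN=QN+\nabla f,\label{LN}\\
LH&=\frac P{2G}+QH-f|A|^2+\Delta f.\label{LH}
\end{align}
\end{lemma}

\begin{proof}
The normal velocity is $G-f$, so the first variation formulas read
$$\tfrac d{dt}X=(G-f)N,\qquad\tfrac d{dt}N=\nabla(G-f),\qquad\tfrac d{dt}H=\Delta(G-f)-(G-f)|A|^2.$$
Since $G^{ij}X_{;ij}=GN$ and $G^{ij}N_{;ij}=\nabla G+QN$, we obtain \eqref{LN}, and \eqref{Lpsi} follows by the chain rule. Simons' identity in $\R^{n,1}$ is
$$\tfrac12\Delta|A|^2=|\nabla A|^2+h_{ij}H_{;ij}+|A|^4-H\tr A^3.$$
By \eqref{HAG}, $|A|^4-H\tr A^3=2G(QH-G|A|^2)$. Taking the Laplacian of \eqref{HAG} therefore gives
$$G^{ij}H_{;ij}=\frac P{2G}+\Delta G+QH-G|A|^2,$$
and \eqref{LH} follows.
\end{proof}

\section{The local $C^1$ estimate}\label{sec C1}

Fix $p\in\R^{n,1}$. Let $E$ be the set of $(x,t)\in\ol\Omega\times[0,T]$ for which $X-p$ is future timelike, and put
$$\eta=-\tfrac12\langle X-p,X-p\rangle,\qquad\phi=-\langle X-p,N\rangle,\qquad K=8n^2.$$

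\begin{proposition}\label{prop C1}
Suppose that $u-p_{n+1}\leq M$ and $|Df|\leq M$ on $E$. Then
$$\eta^{K+1}\nu\leq C\Big(1+\sup_{E\cap\Gamma}\nu\Big)\quad\text{on }E,\qquad C=C(n,M).$$
\end{proposition}

\begin{proof}
On $E$ write $X-p=(y,s)$, with $|y|<s\leq M$. Then $\phi=\nu(s-y\cdot Du)$ and $\eta\leq M(s-|y|)$. Hence
\begin{equation}\label{phinu}
0<\eta\leq M^2,\qquad\eta\nu/M\leq\phi\leq2M\nu.
\end{equation}
The function $\eta^K\phi$, extended by zero outside $E$, is continuous. By \eqref{phinu}, it suffices to prove that $\phi\leq C$ at a maximum point of this function in $E\setminus\Gamma$.

The tangential part of $X-p$ is $-\nabla\eta$. Together with \eqref{Lpsi} and \eqref{LN}, this gives
\begin{gather*}
|\nabla\eta|^2=\phi^2-2\eta,\qquad\nabla\phi=A\nabla\eta,\\
L\eta=f\phi-\tfrac{n-1}2\tau,\qquad L\phi=Q\phi+f-2G+\langle\nabla\eta,\nabla f\rangle.
\end{gather*}
If $\nabla\eta=0$ at the maximum point, then $\phi^2=2\eta$ and we are done. Otherwise, the condition $\nabla\log(\eta^K\phi)=0$ says that $\nabla\eta$ is a principal direction, with curvature
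$$\lambda_k=-K\phi/\eta<0.$$
We take $e_k$ in this direction. Since $\lambda_1\geq H/n>0$, we have $k\neq1$. Using $|\nabla\eta|\leq\phi$ and $f>0$, we obtain
$$0\geq L\log(\eta^K\phi)\geq Q-\Big(1+\frac1K\Big)G^{kk}\lambda_k^2-\frac{nK\tau}{2\eta}-\frac{2G}\phi-|\nabla f|.$$
By \eqref{Gii} we have $G^{kk}\leq\tau$ and
$$Q-G^{kk}\lambda_k^2\geq G^{11}\lambda_1^2\geq\tau\,\frac{2G^2+\lambda_k^2}{4n^2}=\tau\Big(\frac{G^2}{2n^2}+\frac{2\lambda_k^2}K\Big).$$
After division by $\tau>1$ this yields
$$\frac{G^2}{2n^2}+\frac{\lambda_k^2}K\leq\frac{nK}{2\eta}+\frac{2G}\phi+|\nabla f|.$$
Now $2G/\phi\leq G^2/2n^2+n^2/\eta$, because $\phi^2\geq2\eta$. Also $|\nabla f|\leq M\nu\leq M^2\phi/\eta$. Hence
$$K\phi^2\leq\eta\big(nK/2+n^2+M^2\phi\big),$$
which bounds $\phi$.
\end{proof}

\section{The local $C^2$ estimate}\label{sec C2}

\subsection{The estimate with a convex cut-off function}
Fix $b\in\R$ and $\eps>0$, and put $\zeta=b+\eps|x|^2-u$.

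\begin{proposition}\label{prop C2}
Suppose that $|x|$, $\zeta$, $\nu$, $G$, $f$, $|Df|$ and $|D^2f|$ are at most $M$ on $E=\{\zeta>0\}$. Then
$$\zeta^\beta H\leq C\Big(1+\sup_{E\cap\Gamma}H\Big)\quad\text{on }E,$$
where $\beta\geq2$ and $C$ depend only on $n$, $M$ and $\eps$.
\end{proposition}

\begin{proof}
On $E$ we have $|\nabla\zeta|\leq C$ and $|\Delta f|\leq C(1+H)$. By \eqref{Lpsi},
$$L\zeta\geq\eps\tau-C\geq\eps H/M-C.$$
Fix $\beta\geq2$ with $\beta\eps\geq2M^2(M+1)$. It suffices to bound $\zeta H$ at a maximum point of $\zeta^\beta H$ in $E\setminus\Gamma$. So we may assume that $\zeta H$, and hence $H$, is large there. In particular $G\leq H/10$ and $\beta L\zeta/\zeta\geq(M+1)H$.

We work in a principal frame at this point. We have $H_{;i}/H=-\beta\zeta_{;i}/\zeta$. Using \eqref{LH} and $f|A|^2\leq MH^2$, we get
\begin{equation}\label{maxH}
0\geq L\log(\zeta^\beta H)\geq\frac P{2GH}+Q-\frac32\sum_iG^{ii}\frac{H_{;i}^2}{H^2}+H-C.
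\end{equation}
By the symmetry of $\nabla A$, we have $P\geq\sum_iP_i$, where
$$P_i=h_{ii;i}^2+3\sum_{j\neq i}h_{jj;i}^2+2G_{;i}^2-H_{;i}^2.$$
Differentiating \eqref{HAG} gives $HH_{;i}=\sum_j\lambda_jh_{jj;i}+2GG_{;i}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
H^2H_{;i}^2\leq\Big(\lambda_i^2+\frac13\sum_{j\neq i}\lambda_j^2+2G^2\Big)\big(P_i+H_{;i}^2\big).
\end{equation}
The first factor on the right is at most $H^2$, so $P_i\geq0$. We claim that, for each $i$,
\begin{equation}\label{claim}
\frac32G^{ii}\frac{H_{;i}^2}{H^2}\leq\frac{P_i}{2GH}+G^{ii}\lambda_i^2.
\end{equation}
If $|\lambda_i|\geq H/10$, then $\frac32H_{;i}^2/H^2\leq C\beta^2/\zeta^2\leq\lambda_i^2$, because $\zeta H$ is large. If $|\lambda_i|<H/10$, the first factor on the right of \eqref{CS} is
$$\tfrac13(H^2+2\lambda_i^2+4G^2)\leq\tfrac{1.06}3H^2,$$
so that $P_i\geq1.75\,H_{;i}^2$. On the other hand $\frac32G^{ii}\leq1.65\,H/2G$. This proves \eqref{claim}. Summing over $i$ and inserting the result in \eqref{maxH}, we find $H\leq C$.
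\end{proof}

\subsection{Proof of Proposition \ref{prop local}}
Throughout, $j$ is large and the bounds are independent of $j$ and $t$. By (ii) and (iii), the $u_j$ are locally bounded.

Fix $y$ and $a$ as in (iii). Set $\delta=(\ul u(y)-a)/2$ and $p=(y,a+\delta)$. If $(x,u_j(x,t))-p$ is future timelike, then
$$\delta+|x-y|<\sqrt{n^2+|x-y|^2},\qquad\text{so}\qquad|x-y|<n^2/2\delta.$$
Thus the set $E$ of Proposition \ref{prop C1} lies over a fixed ball. On it $f_j=1$, and it can meet $\Gamma$ only at $t=0$, in the nonstationary case. Moreover $u_j\geq\ul u$ gives a fixed neighborhood of $y$ on which $u_j-p_{n+1}-|x-y|\geq\delta/2$, and so $\eta\geq\delta^2/8$. Hence $\nu$ is bounded near $y$. Since $y$ is arbitrary, $\nu$ is locally bounded, and so is $G=1+\nu\dot u_j\geq1$.

Given a ball $B$, choose $b$ with $u_j\leq b-1$ on $B$. Then choose a ball $B_R\supset B$, centered at $0$, with $\ul u\geq b+1$ on $\partial B_R$. The function $\zeta=b+|x|^2/R^2-u_j$ is at least $1$ on $B$ and nonpositive on $\partial B_R$. Proposition \ref{prop C2}, applied on $B_R$, bounds $H$ on $B$. By \eqref{HAG} this bounds $D^2u_j$. \qed

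\section{The Dirichlet problems}\label{sec Dirichlet}

We prove Theorem \ref{thm Dirichlet}. The domain $\Omega$ is smooth and uniformly convex.

For (a) we use the continuity method for $G[u]=f:=(1-s)G[w]+s$, $s\in[0,1]$, with $u=m$ on $\partial\Omega$. At $s=0$ the solution is $w$. The linearized operator has no term of order zero, so the set of $s$ for which there is an admissible solution is open. For (b), $w$ is a stationary solution near $\partial\Omega$. So the compatibility conditions hold to all orders, and there is a solution on some interval $[0,T]$. In both cases it remains to prove \eqref{bound} with a constant independent of $s$ and $T$. Below, $c$ and $C$ denote positive constants of this kind.

\subsection{The velocity estimate}
In case (b), differentiate $\dot u=(G-f)/\nu$ with respect to $t$, at fixed $x$. This shows that $\dot u$ solves a linear parabolic equation with no term of order zero. It vanishes on $\partial\Omega$, and it equals $(G[w]-f)/\nu$ at $t=0$. Hence $0\leq\dot u\leq\max(G[w]-f)$. In both cases, therefore,
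\begin{equation}\label{Gbounds}
c\leq f\leq G\leq C\nu.
\end{equation}

\subsection{The $C^1$ estimate}
Since $H>0$ and $|Du|<1$, we have $m-\operatorname{diam}\Omega\leq u\leq m$. We claim that
\begin{equation}\label{Duboundary}
c\leq|Du|\leq1-c\quad\text{on }\partial\Omega.
\end{equation}
Given $x_0\in\partial\Omega$, take balls $B'\subset\Omega\subset B''$, with radii independent of $x_0$, whose boundaries pass through $x_0$.

Consider the hyperboloid which equals $m$ on $\partial B'$, with a radius so large that its curvature $G$ is less than $\min f$. By \eqref{touch} and \eqref{Gbounds}, it lies above $u$ on $B'$. This gives the lower bound at $x_0$. In case (b) the upper bound follows from $w\leq u\leq m$. In case (a) we replace $w$ by the hyperboloid which equals $m$ on $\partial B''$, with a radius so small that its curvature $G$ exceeds $\max f$. It lies below $u$ by \eqref{touch}.

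Thus $\nu\leq C$ on $\Gamma$. We apply Proposition \ref{prop C1}, with $p$ so far in the past that $E$ is the whole domain and $\eta\geq1$. It gives $\nu\leq C$ everywhere, and then $G\leq C$ by \eqref{Gbounds}.

\subsection{The $C^2$ estimate at the boundary}
Place the origin at a point of $\partial\Omega$, with the $x_n$-axis along the inner normal. By uniform convexity, $|x|^2\leq Cx_n$ on $\ol\Omega$. Greek indices run from $1$ to $n-1$. Since $u$ and $w$ are constant on $\partial\Omega$, we have $u_{\alpha\beta}=(u_n/w_n)w_{\alpha\beta}$ at the origin. By \eqref{Duboundary},
\begin{equation}\label{tangential}
cI\leq(u_{\alpha\beta}(0))\leq CI.
\end{equation}

To estimate $u_{\alpha n}(0)$, consider the horizontal Killing field
$$Z=\partial_\alpha+\sum_\beta\kappa_\beta(x_\beta\partial_n-x_n\partial_\beta),\qquad\kappa_\beta=-\frac{w_{\alpha\beta}(0)}{w_n(0)}.$$
The function $Z\cdot Dw$ and its derivatives in the directions $\partial_\beta$ vanish at $0$. Hence $|Z\cdot Dw|\leq C(x_n+|x|^2)\leq Cx_n$ on $\ol\Omega$. On $\Gamma$, the vector $Du$ is a bounded multiple of $Dw$. So $J=\langle Z,N\rangle=\nu\,Z\cdot Du$ satisfies
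$$|J|\leq Cx_n\quad\text{on }\Gamma.$$
Since $DZ$ is skew and $G^{ij}h_{jk}$ is symmetric in $i,k$, \eqref{LN} gives $LJ=QJ+\langle Z,\nabla f\rangle$. Therefore
$$|(L-Q)J|\leq C.$$

Let $\sigma=x_n-\eps|x|^2$, with $\eps>0$ so small that $\sigma\geq x_n/2$ and $|D\sigma|\geq1/2$ on $\ol\Omega$. By \eqref{Lpsi} and \eqref{Gii}, we have $L\sigma\leq C-\eps\tau$ and $G^{ij}\sigma_{;i}\sigma_{;j}\geq1/(8\tau)$. So $\theta=1-e^{-\mu\sigma}$ satisfies
$$L\theta\leq\mu e^{-\mu\sigma}\Big(C-\eps\tau-\frac\mu{8\tau}\Big)\leq\mu e^{-\mu\sigma}\Big(C-\sqrt{\eps\mu/2}\Big).$$
For a large fixed $\mu$ we get $\theta\geq cx_n$ and $(L-Q)\theta\leq-c$. Since $Q\geq0$, the maximum principle gives $|J|\leq\Lambda\theta$ for a large constant $\Lambda$. Both sides vanish at the origin, where $\partial_nJ=\nu u_{\alpha n}$. Hence
$$|u_{\alpha n}(0)|\leq C.$$

Finally, complete $\partial_1,\dots,\partial_{n-1}$ to an orthonormal frame of the graph over the origin. In this frame $h_{\alpha\beta}=\nu u_{\alpha\beta}$ and $h_{\alpha n}=\nu^2u_{\alpha n}$, and
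$$G^2=h_{nn}\sum_\alpha h_{\alpha\alpha}+\sum_{\alpha<\beta}(h_{\alpha\alpha}h_{\beta\beta}-h_{\alpha\beta}^2)-\sum_\alpha h_{\alpha n}^2.$$
By \eqref{tangential}, $\sum_\alpha h_{\alpha\alpha}\geq c$. This bounds $h_{nn}$, and so $H\leq C$ on $\Gamma$.

\subsection{The global $C^2$ estimate}
We apply Proposition \ref{prop C2} with $\zeta=m+1+|x|^2-u\geq1$. It gives $H\leq C$ everywhere. With \eqref{HAG} and \eqref{Gbounds} this proves \eqref{bound}, and Theorem \ref{thm Dirichlet} follows. \qed

\end{document}
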